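\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathcal H}
\newcommand{\de}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dist}{dist}
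\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Scattering without harmonic coordinates]{On Wave Operators and Open
Scattering Channels:\\ A Proof without Harmonic Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplacian on Riemannian manifolds, wave operators, scattering
matrix, harmonic extension}

\begin{abstract}
Hempel, Post and Weder proved that the wave operators for two complete
quasi-isometric Riemannian metrics exist and are complete when the deviation
of the metrics is integrable against a weight given by local lower bounds on
the Ricci curvature and the injectivity radius. They also proved that the
scattering operator depends continuously on the metric, so that open
scattering channels stay open under small perturbations. We give a short
proof of both results under the original hypotheses. A function of bounded
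energy extends to a harmonic function on $M\times\R$, which we estimate by
the maximum principle. This replaces the theory of the harmonic radius and
all $L^p$ elliptic estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Scattering theory on a complete manifold $M$ with several ends raises two
questions. The first is whether the wave operators exist and are complete.
The second is whether a wave arriving through one end can leave through
another. Hempel, Post and Weder~\cite{HPW} showed that positive answers to
both persist under a large class of perturbations of the metric, with no
condition on derivatives of the perturbation and no model geometry at
infinity. The purpose of this paper is to prove their theorems by elementary
means.

\subsection{Stability of open channels}
The $i$-th and the $k$-th channel are open to each other if the entry
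$S_{ik}$ of the scattering matrix is non-zero. By
\cite[Thm.~5.1 and Cor.~5.3]{HPW}, the scattering operator is strongly
continuous in the metric, and hence $S_{ik}\ne0$ is a stable property. These
results are Theorem~\ref{thm:main2} and Corollary~\ref{cor:main2} below. We
obtain them by comparing the two wave operators $W_+$ and $W_-$ directly with
each other, without determining the limit of either.

\subsection{The trace class criterion}
The basic result is \cite[Thm.~3.7]{HPW}, our Theorem~\ref{thm:main1}.
Suppose that, for each of two complete quasi-isometric metrics $g_1,g_2$ on
the $n$-manifold $M$ and for each $x\in M$, the bounds $\inj\ge r_0(x)$ and
$\Ric\ge-r_0(x)^{-2}$ hold on the ball $B(x,r_0(x))$, where $0<r_0\le1$. The
wave operators then exist and are complete as soon as the pointwise deviation
$\wt d(g_1,g_2)$ is integrable against $r_0^{-(n+2)}$.

The difficulty lies in bounding $u(x)$ and $\de u(x)$ in terms of the
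$L^2$-norm of $u$, with the right powers of $r_0(x)$. In~\cite{HPW} this is
done for $u$ in the range of a high power of the resolvent of the Laplacian
$H$. However, the abstract scattering theorem only involves functions $u$ of
bounded energy. For these,
\[
  U(\cdot,t)=\cosh(t\sqrt H)\,u
\]
is harmonic on $M\times\R$, and the product satisfies the same local bounds
as $M$. So it suffices to have an interior estimate for harmonic functions.
We prove that estimate in full from Bochner's formula, Laplacian comparison
and the maximum principle.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:wave} proves existence and completeness of the wave
operators, and Section~\ref{sec:ends} treats the scattering operator. The
pointwise bounds are proved in Appendix~\ref{app:ptw}, which is independent
of Sections~\ref{sec:wave} and~\ref{sec:ends}.

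\subsection{Notes on the literature}
The criterion of~\cite{HPW} improved a theorem of M\"uller and
Salomonsen~\cite{MS}. From~\cite{HPW} we keep the overall plan of verifying
the Birman--Belopol'skii conditions through pointwise bounds, and the idea of
subtracting the two quadratic forms. The closest later work is that of
G\"uneysu and Thalmaier~\cite{GT}, who estimate the gradient of the heat
semigroup by a probabilistic formula of Bismut type. Their criterion involves
a heat kernel bound instead of the injectivity radius. It improves
on~\cite{HPW} when the Ricci curvatures are globally bounded below, but they
expect the two criteria to be disjoint in general. For Hodge Laplacians and
Dirac operators see~\cite{BGM,BG}.

The individual devices below are known; our contribution is to combine them
into a short proof. Harmonic extension of sums of eigenfunctions appears in
Jerison and Lebeau~\cite{JL}, and Ortega-Cerd\`a and Pridhnani~\cite{OP} use
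it for pointwise and gradient bounds on compact manifolds.
Proposition~\ref{prp:harm} could be deduced from the estimates of Cheng and
Yau~\cite{CY}, Li and Schoen~\cite{LS} and Croke~\cite{Cr}, none of which we
assume. In our direct proof, Lemma~\ref{lem:grad} is Bernstein's argument as
presented by Colding and Minicozzi~\cite{CM}. Lemma~\ref{lem:vol} joins the
two-sided bound on the Laplacian of a distance function, used by Anderson and
Cheeger~\cite{AC}, to the Jacobi tensor computation of Berger and
Kazdan~\cite{BK}. The final step is the standard point-picking argument.
Lemma~\ref{lem:S} is a variant of the Rosenblum--Pearson estimate
in~\cite[Sec.~XI.3]{RS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scattering in two Hilbert spaces}
Inner products are linear in the first argument, and $\|\cdot\|_1$ is the
trace norm. For self-adjoint operators $H_j$ in $\HS_j$ and a bounded operator
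$I\colon\HS_1\to\HS_2$, put
\[
  W_\pm(H_2,H_1,I):=\slim_{t\to\pm\infty}
  \e^{\im tH_2}I\e^{-\im tH_1}P_\ac(H_1),
\]
where $P_\ac(H_1)$ projects onto the absolutely continuous subspace
$\HS_\ac(H_1)$. We use the chain rule, the intertwining property, and the
following theorem~\cite[Thm.~XI.13]{RS}.

\begin{theorem}[Birman--Belopol'skii]\label{thm:BB}
Let $H_1,H_2\ge0$. Suppose that $I$ has a bounded inverse and maps the form
domain of $H_1$ onto that of $H_2$. Suppose also that for every $\Lambda>0$,
with $P_j:=1_{[0,\Lambda]}(H_j)$, the operator $(I^*I-1)P_1$ is compact and
\begin{equation}\label{eq:T}
  T_\Lambda:=(H_2P_2)IP_1-P_2I(H_1P_1)
\end{equation}
is trace class. Then $W_\pm(H_2,H_1,I)$ exist and are complete; they are
partial isometries with initial space $\HS_\ac(H_1)$ and final space
$\HS_\ac(H_2)$.
\end{theorem}

\subsection{Metrics and their Laplacians}
Throughout, $M$ is a connected smooth manifold without boundary, of dimension
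$n\ge2$, and all metrics are smooth and complete. We write
$\Delta=\operatorname{div}\operatorname{grad}$. The \emph{Laplacian} of $g$
is the self-adjoint realization $H\ge0$ of $-\Delta$ in $L^2(M,g)$ associated
with the closure of the form $\int|\de u|_g^2\dvol_g$ on
$C_{\mathrm c}^\infty(M)$.

Given metrics $g_1,g_2$, define the endomorphism $A$ of $T^*M$ by
$g_2(\xi,\zeta)=g_1(A\xi,\zeta)$, and let $\alpha_1,\dots,\alpha_n>0$ be its
eigenvalues. Then $\dvol_{g_2}=\rho\dvol_{g_1}$ with $\rho=(\det A)^{-1/2}$.
Fix a continuous function $r_0\colon M\to(0,1]$. Following~\cite{HPW}, set
\begin{gather*}
  \wt d(g_1,g_2):=2\sinh\Bigl(\frac n4\max_k|\ln\alpha_k|\Bigr),\qquad
  \wt d_\infty(g_1,g_2):=\sup_M\wt d(g_1,g_2),\\
  \wt d_1(g_1,g_2):=\int_M\wt d(g_1,g_2)\,r_0^{-(n+2)}(1+\rho)\dvol_{g_1}.
\end{gather*}
The metrics are quasi-isometric exactly when $\wt d_\infty(g_1,g_2)<\infty$.
In that case their $L^2$-norms are equivalent, and so are their form norms.
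Hence the identification $I\colon L^2(M,g_1)\to L^2(M,g_2)$, $Iu=u$, is
boundedly invertible and maps one form domain onto the other.

\subsection{Local geometric bounds}
\begin{definition}\label{def:met}
A geodesic ball $B(x,r)$ is \emph{admissible} if $\inj\ge r$ and
$\Ric\ge-r^{-2}$ at all of its points. We denote by $\Met_{r_0}(M)$ the set
of metrics for which $B(x,r_0(x))$ is admissible for every $x\in M$.
\end{definition}

This is the class used in~\cite{HPW}. There the condition on the injectivity
radius reads
\[
  \sup_{\delta>0}\min\bigl\{\delta,\inf\nolimits_{B(x,\delta)}\inj\bigr\}
  \ge r_0(x).
\]
It gives $\inj>r$ on $B(x,r)$ for each $r<r_0(x)$, and so $\inj\ge r_0(x)$ on
$B(x,r_0(x))$. For the converse take $\delta=r_0(x)$.

We need two textbook facts about an $m$-dimensional Riemannian manifold
(see~\cite{Pe}). The first is Bochner's formula for a real harmonic
function~$U$:
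\begin{equation}\label{eq:bochner}
  \Delta|\de U|^2=2|\nabla\de U|^2+2\Ric(\de U,\de U).
\end{equation}
The second is Laplacian comparison for $\delta_p:=\dist(p,\cdot)$. If
$0<\delta_p(z)<\inj(p)$ and $\Ric\ge-(m-1)$ along the minimal geodesic from
$p$ to $z$, then
\begin{equation}\label{eq:comp}
  \Delta\delta_p(z)\le(m-1)\coth\delta_p(z)
  \le(m-1)\bigl(1+1/\delta_p(z)\bigr).
\end{equation}

\section{Existence and completeness of wave operators}\label{sec:wave}

Let $g_1,g_2\in\Met_{r_0}(M)$ satisfy $\wt d_\infty(g_1,g_2)\le\gamma<\infty$,
and let $H_1,H_2$ be their Laplacians. Fix $\Lambda>0$ and put
$P_j=1_{[0,\Lambda]}(H_j)$. In this section $C$ denotes constants depending
only on $n$, $\Lambda$ and $\gamma$. We begin with two pointwise estimates.

\begin{lemma}\label{lem:dist}
Both $|\rho-1|$ and the $g_1$-operator norm of $\rho A-1$ are at most
$(1+\gamma)\,\wt d(g_1,g_2)$.
\end{lemma}
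\begin{proof}
The number $\rho$ and the eigenvalues $\rho\alpha_k$ of $\rho A$ have the
form $\e^s$ with $|s|\le\frac n2\max_k|\ln\alpha_k|$. Now
$|\e^s-1|=\e^{s/2}\cdot2\sinh(|s|/2)$ and
$\e^{s/2}\le1+2\sinh(|s|/2)\le1+\gamma$.
\end{proof}

\begin{lemma}\label{lem:sum}
For $j=1,2$, every orthonormal system $(u_k)$ in $\Ran P_j$ satisfies
\[
  \sum_k\bigl(|u_k(x)|^2+|(H_ju_k)(x)|^2+|\de u_k(x)|_{g_1}^2\bigr)
  \le C\,r_0(x)^{-(n+2)},\qquad x\in M.
\]
\end{lemma}
\begin{proof}
The operator $H_j$ maps $\Ran P_j$ to itself with norm at most $\Lambda$, and
$|\cdot|_{g_1}\le C|\cdot|_{g_j}$. So by Theorem~\ref{thm:ptw}, the values
$u(x)$, $(H_ju)(x)$ and the $n$ components of $\de u(x)$ in a
$g_1$-orthonormal basis are linear functionals of $u\in\Ran P_j$, each of
norm at most $Cr_0(x)^{-(n+2)/2}$. Apply Bessel's inequality to each.
\end{proof}

\begin{proposition}\label{prp:trace}
If $\wt d_1(g_1,g_2)<\infty$, then $(I^*I-1)P_1$ is Hilbert--Schmidt, and the
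operator $T_\Lambda$ of~\eqref{eq:T} is trace class with
$\|T_\Lambda\|_1\le C\,\wt d_1(g_1,g_2)$.
\end{proposition}
\begin{proof}
The operator $I^*I$ is multiplication by $\rho$. For an orthonormal basis
$(u_k)$ of $\Ran P_1$, the two lemmas give
\[
  \sum_k\|(\rho-1)u_k\|^2
  \le C\int_M\wt d(g_1,g_2)^2\,r_0^{-(n+2)}\dvol_{g_1}<\infty.
\]
This proves the first claim. Next, for $u\in\Ran P_1$ and $v\in\Ran P_2$,
\[
  \ip{T_\Lambda u}{v}=\ip{Iu}{H_2v}-\ip{IH_1u}{v}
  =\int_M\bigl(g_1(\rho A\,\de u,\de v)-\rho\,(H_1u)\bar v\bigr)\dvol_{g_1}.
\]
Since $v$ lies in the form domain of $H_1$, the same integral with $\rho$ and
$A$ replaced by $1$ vanishes. Subtracting it, we get
\begin{equation}\label{eq:form}
  \ip{T_\Lambda u}{v}=\int_M\bigl(g_1((\rho A-1)\de u,\de v)
  -(\rho-1)(H_1u)\bar v\bigr)\dvol_{g_1}.
\end{equation}
Let $T_\Lambda=V|T_\Lambda|$ be the polar decomposition, and let $(u_k)$ now
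be an orthonormal basis of $(\Ker T_\Lambda)^\perp\subset\Ran P_1$. The
vectors $v_k:=Vu_k$ are orthonormal in $\Ran P_2$. By~\eqref{eq:form}, the
Cauchy--Schwarz inequality in $k$ and the two lemmas,
\[
  \operatorname{tr}|T_\Lambda|=\sum_k\ip{T_\Lambda u_k}{v_k}
  \le C\int_M\wt d(g_1,g_2)\,r_0^{-(n+2)}\dvol_{g_1}
  \le C\,\wt d_1(g_1,g_2).\qedhere
\]
\end{proof}

We arrive at the first main result, \cite[Thm.~3.7]{HPW}.

\begin{theorem}\label{thm:main1}
Let $r_0\colon M\to(0,1]$ be continuous, and let $g_1,g_2\in\Met_{r_0}(M)$ be
quasi-isometric with $\wt d_1(g_1,g_2)<\infty$. Then $W_\pm(H_2,H_1,I)$ exist
and are complete. They are partial isometries with initial space
$\HS_\ac(H_1)$ and final space $\HS_\ac(H_2)$.
\end{theorem}
\begin{proof}
Quasi-isometry gives the hypotheses of Theorem~\ref{thm:BB} on $I$ and the
form domains. Proposition~\ref{prp:trace} gives the remaining two.
\end{proof}

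\begin{remark}
The proof in~\cite{HPW} first constructs harmonic coordinates of controlled
size by the theorem of Anderson and Cheeger~\cite{AC}, itself proved by a
blow-up and compactness argument. It then iterates rescaled
$W^{2,p}$-estimates and Sobolev embeddings through $[n/4]+2$ powers of the
resolvent, and factorizes the perturbation by fibrewise polar decompositions.
None of these steps occurs here. Elliptic regularity enters only
qualitatively, through Weyl's lemma. Our metrics are smooth, as in the
theorems of~\cite{HPW}; we do not treat the variant for rough metrics
sketched in~\cite[Rem.~2.6]{HPW}.
\end{remark}

\section{Transmission between the ends of a manifold}\label{sec:ends}

Let $M$ be the union of a compact part and $\ell$ disjoint ends
$M_1,\dots,M_\ell$. Let $h=\bigoplus_{k=1}^\ell h_k$ be self-adjoint in
$\HS=\bigoplus_k\HS_k$, and let $Jf=\sum_kJ_kf_k$ with bounded operators
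$J_k\colon\HS_k\to L^2(M_k,g)$.

\begin{definition}
We call $h$ a \emph{reference operator} for the Laplacian $H$ of $g$, with
identification $J$, if $W_\pm(H,h,J)$ exist and are partial isometries with
initial space $\HS_\ac(h)$ and final space $\HS_\ac(H)$. The \emph{scattering
operator} is then
\[
  S(H,h,J):=W_+(H,h,J)^*\,W_-(H,h,J),
\]
and $S_{ik}(H,h,J)\colon\HS_k\to\HS_i$ denotes its $(i,k)$ block.
\end{definition}

The further standing assumptions on the ends in~\cite[Sec.~4]{HPW} will not
be needed. Fix $g_0\in\Met_{r_0}(M)$ with Laplacian $H_0$, a reference
operator $h$ for $H_0$ with identification $J$, and $\gamma>0$. Put
\[
  \Met_{r_0}(M,g_0,\gamma,\eps):=\bigl\{g\in\Met_{r_0}(M):
  \wt d_\infty(g_0,g)\le\gamma,\ \wt d_1(g_0,g)\le\eps\bigr\}.
\]
For $g$ in this set, let $H_g$ be its Laplacian and let
$I_g\colon L^2(M,g_0)\to L^2(M,g)$ be the identification. The second main
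result is \cite[Thm.~5.1]{HPW}.

\begin{theorem}\label{thm:main2}
For every $g\in\Met_{r_0}(M,g_0,\gamma,\eps)$, the operator $h$ is a
reference operator for $H_g$ with identification $I_gJ$. Moreover, for each
$f\in\HS$,
\[
  \lim_{\eps\to0}\ \sup_{g\in\Met_{r_0}(M,g_0,\gamma,\eps)}
  \bigl\|S(H_g,h,I_gJ)f-S(H_0,h,J)f\bigr\|=0.
\]
\end{theorem}
\begin{proof}
Write $\Omega_\pm=W_\pm(H_0,h,J)$ and $W_\pm=W_\pm(H_g,H_0,I_g)$. By
Theorem~\ref{thm:main1} and the chain rule,
$W_\pm(H_g,h,I_gJ)=W_\pm\Omega_\pm$, which proves the first claim. Since
$W_+^*W_+\Omega_-=\Omega_-$,
\[
  S(H_g,h,I_gJ)-S(H_0,h,J)=\Omega_+^*W_+^*(W_--W_+)\Omega_-.
\]
Let $\varphi\in\HS_\ac(H_0)$ have a spectral density that is supported in
some interval $[0,\Lambda]$ and bounded by some constant $b$. By
Lemma~\ref{lem:S} below and Proposition~\ref{prp:trace},
\[
  \|S(H_g,h,I_gJ)f-S(H_0,h,J)f\|
  \le2\|\Omega_-f-\varphi\|+\bigl(C(n,\Lambda,\gamma)\,b\,\eps\bigr)^{1/2}.
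\]
Such vectors $\varphi$ are dense in $\HS_\ac(H_0)$, as one sees by cutting
off the set where the energy or the spectral density is large. Let
$\eps\to0$ and then $\varphi\to\Omega_-f$.
\end{proof}

\begin{corollary}\label{cor:main2}
If $S_{ik}(H_0,h,J)\ne0$, then there is $\eps_0>0$ such that
$S_{ik}(H_g,h,I_gJ)\ne0$ for all $g\in\Met_{r_0}(M,g_0,\gamma,\eps_0)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main2} to a vector $f\in\HS_k$ with
$S_{ik}(H_0,h,J)f\ne0$.
\end{proof}

It remains to prove the lemma used above.

\begin{lemma}\label{lem:S}
With $W_\pm$, $\varphi$, $\Lambda$ and $b$ as in the proof of
Theorem~\ref{thm:main2}, and $T_\Lambda$ formed from the pair $H_0,H_g$,
\[
  \|W_+\varphi-W_-\varphi\|^2\le4\pi b\,\|T_\Lambda\|_1.
\]
\end{lemma}
\begin{proof}
As $W_+$ is an intertwining isometry on $\HS_\ac(H_0)$, the vector
$\psi:=W_+\varphi$ has the same spectral density $w$ for $H_g$ as $\varphi$
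has for $H_0$. Put $\varphi_t=\e^{-\im tH_0}\varphi$,
$\psi_t=\e^{-\im tH_g}\psi$ and $F(t)=\ip{I_g\varphi_t}{\psi_t}$. Then
$F(\pm\infty)=\ip{W_\pm\varphi}{\psi}$ and
$F'(t)=\im\ip{T_\Lambda\varphi_t}{\psi_t}$. Because
$\|W_+\varphi\|=\|W_-\varphi\|$,
\[
  \|W_+\varphi-W_-\varphi\|^2
  =2\operatorname{Re}\bigl(F(+\infty)-F(-\infty)\bigr)
  \le2\int_\R|\ip{T_\Lambda\varphi_t}{\psi_t}|\,\de t.
\]
Identify the cyclic subspace of $\varphi$ with $L^2(w\,\de\lambda)$. For a
unit vector $u$ whose projection to that subspace is $\hat u$, Plancherel's
theorem gives
\[
  \int_\R|\ip{\varphi_t}{u}|^2\,\de t
  =2\pi\int|\hat u|^2w^2\,\de\lambda\le2\pi b.
\]
The same bound holds for $\psi_t$. Now insert the singular value expansion
$T_\Lambda=\sum_ks_k\ip{\cdot}{u_k}v_k$ and apply the Cauchy--Schwarz
inequality in $t$ to each term.
\end{proof}

\appendix
\section{Pointwise bounds by harmonic extension}\label{app:ptw}

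The following theorem takes the place of~\cite[Thm.~B.1]{HPW}.

\begin{theorem}\label{thm:ptw}
Let $H$ be the Laplacian of $(M,g)$, and let $B(x,r)$ be admissible with
$r\le1$. Every $u\in\Ran1_{[0,\Lambda]}(H)$ is smooth and satisfies
\[
  |u(x)|^2+r^2|\de u(x)|_g^2\le C(n,\Lambda)\,r^{-n}\|u\|^2.
\]
\end{theorem}

We derive it from an estimate for harmonic functions on a complete
Riemannian manifold of dimension $m\ge2$.

\begin{proposition}\label{prp:harm}
If $U$ is harmonic on an admissible ball $B(x,r)$, then
\[
  |U(x)|^2+r^2|\de U(x)|^2\le C(m)\,r^{-m}\int_{B(x,r)}|U|^2\dvol.
\]
\end{proposition}

The statement is invariant under rescaling of the metric, and real and
imaginary parts can be treated separately. So in the next two lemmas and in
the proof of the proposition we assume that $r=1$ and that $U$ is real. Thus
$\inj\ge1$ and $\Ric\ge-1$ on $B(x,1)$.

\begin{lemma}\label{lem:grad}
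Let $K=\sqrt{4m+13}$. For $y\in B(x,\frac14)$ and $0<s\le\frac14$,
\[
  s\,|\de U(y)|\le K\sup_{B(y,s)}|U|.
\]
\end{lemma}
\begin{proof}
The function $\eta=s^2-\delta_y^2$ is smooth on the closed ball
$\overline{B(y,s)}$. There $0\le\eta\le s^2$ and $|\de\eta|\le2s$, while
$\Delta\eta=-2-2\delta_y\Delta\delta_y\ge-4m$ by~\eqref{eq:comp}.
Using~\eqref{eq:bochner} and then $8ab\le2a^2+8b^2$, we find
\begin{align*}
  \Delta(\eta^2|\de U|^2)
  &\ge2(\eta\Delta\eta+|\de\eta|^2-\eta^2)|\de U|^2
    -8\eta|\nabla\de U|\,|\de\eta|\,|\de U|+2\eta^2|\nabla\de U|^2\\
  &\ge(2\eta\Delta\eta-6|\de\eta|^2-2\eta^2)|\de U|^2
   \ge-2K^2s^2|\de U|^2.
\end{align*}
Since $\Delta U^2=2|\de U|^2$, the function $\eta^2|\de U|^2+K^2s^2U^2$ is
subharmonic. Its maximum is therefore attained on the boundary, where
$\eta=0$. Evaluating at $y$ gives
$s^4|\de U(y)|^2\le K^2s^2\sup_{B(y,s)}U^2$.
\end{proof}

\begin{lemma}\label{lem:vol}
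There is $c=c(m)>0$ such that $\vol B(y,s)\ge cs^m$ for $y\in B(x,\frac14)$
and $0<s\le\frac14$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a unit speed geodesic with $\sigma(0)=y$, and put
$p=\sigma(-\frac14)$, $q=\sigma(\frac12)$. The segment from $p$ to $q$ lies
in $B(x,1)$ and has length $\frac34<1$, so it is minimal and free of
conjugate points. Let $0\le t\le\frac14$. At $\sigma(t)$ both $\delta_p$ and
$\delta_q$ are smooth with values in $[\frac14,\frac12]$, so their Laplacians
are at most $\kappa:=5(m-1)$ by~\eqref{eq:comp}. Also $\delta_p+\delta_q$
attains its minimum there, so $\Delta\delta_p\ge-\Delta\delta_q$. Hence
\begin{equation}\label{eq:twosided}
  |\Delta\delta_p(\sigma(t))|\le\kappa.
\end{equation}

In a parallel orthonormal frame of $\dot\sigma^\perp$, the Jacobi equation
reads $X''+RX=0$ with $R(t)$ symmetric. Let $X$ be the matrix solution with
$X(-\frac14)=0$ and $X(0)=\mathrm{Id}$, and put $f=\ln\det X$ on
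$[0,\frac14]$. Up to a constant factor, $\det X$ is the volume density in
polar coordinates at $p$. So $f'(t)=\Delta\delta_p(\sigma(t))$,
and~\eqref{eq:twosided} gives $|f(t)|\le\kappa t$.

The Wronskian $X^{\mathsf T}X'-(X')^{\mathsf T}X$ is constant, and it is zero
at $-\frac14$. Put
\[
  Z(t)=\int_0^t(X^{\mathsf T}X)^{-1}\,\de\tau,\qquad Y=XZ.
\]
Then $X^{\mathsf T}(Y''+RY)=(X^{\mathsf T}XZ')'=0$, $Y(0)=0$ and
$Y'(0)=\mathrm{Id}$. Thus $\det Y(t)$ is the volume density in polar
coordinates at $y$. Since $\ln\det$ is concave on positive definite matrices,
Jensen's inequality yields, for $0<t\le\frac14$,
\[
  \ln\frac{\det Y(t)}{t^{m-1}}=f(t)+\ln\det\frac{Z(t)}t
  \ge f(t)-\frac2t\int_0^tf(\tau)\,\de\tau\ge-2\kappa t\ge-\frac\kappa2.
\]
As $s<\inj(y)$, integration over $0<t<s$ and all directions
$\dot\sigma(0)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:harm}]
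Let $\mu$ be the maximum of $(\frac14-\delta_x)^{m/2}|U|$ on
$\overline{B(x,\frac14)}$. We may assume $\mu>0$, so it is attained at a
point $y$ with $3s:=\frac14-\delta_x(y)>0$. On $B(y,2s)$ we have
$\frac14-\delta_x>s$, and therefore $|U|\le3^{m/2}|U(y)|$.
Lemma~\ref{lem:grad}, applied at each point of $B(y,s)$, gives
\[
  s\,|\de U|\le3^{m/2}K\,|U(y)|\qquad\text{on }B(y,s).
\]
Hence $|U|\ge\frac12|U(y)|$ on $B(y,\theta s)$, where
$\theta=(2\cdot3^{m/2}K)^{-1}$. By Lemma~\ref{lem:vol},
\[
  \int_{B(x,1)}U^2\dvol\ge\tfrac c4\,(\theta s)^m\,U(y)^2
  =\tfrac c4\,(\theta/3)^m\mu^2.
\]
Finally, $|U|\le8^{m/2}\mu$ on $B(x,\frac18)$. This bounds $U(x)$, and
Lemma~\ref{lem:grad} on that ball bounds $\de U(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptw}]
Since $\|H^ku\|\le\Lambda^k\|u\|$, the series
\[
  U(\cdot,t):=\sum_{k\ge0}\frac{t^{2k}}{(2k)!}H^ku
\]
defines a smooth $L^2(M,g)$-valued function of $t\in\R$. It satisfies
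$\partial_t^2U=HU$ and $\|U(\cdot,t)\|\le\cosh(t\sqrt\Lambda)\|u\|$. Thus $U$
is harmonic on the Riemannian product $M\times\R$ in the sense of
distributions, and it is smooth by Weyl's lemma. By continuity in $t$, the
smooth representative restricts to $u$ at $t=0$.

The product has the same injectivity radius at $(y,t)$ as $M$ has at $y$, and
its Ricci tensor is $\Ric_g\oplus\,0$. The ball of radius $r$ about $(x,0)$
lies in $B(x,r)\times(-r,r)$, so it is admissible.
Proposition~\ref{prp:harm} with $m=n+1$ now gives
\[
  |u(x)|^2+r^2|\de u(x)|_g^2
  \le\frac{C(n+1)}{r^{n+1}}\int_{-r}^r\|U(\cdot,t)\|^2\,\de t
  \le\frac{2C(n+1)\cosh^2\!\sqrt\Lambda}{r^n}\,\|u\|^2.\qedhere
\]
\end{proof}

\end{document}
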